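\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\A{{\cal A}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\H{{\cal H}}
\def\T{{\cal T}}
\def\Nn{{\cal N}}
\def\om{\omega}
\def\ga{\gamma}
\def\dl{\delta}
\def\lm{\lambda}
\def\Sg{\Sigma}
\def\per{{\rm per}}
\def\ind{{\rm ind}}
\def\hb{\hfill\vrule height0.18cm width0.14cm}

\title{Rigidity, stability and multiplicity of closed characteristics\\
near Diophantine ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it A compact convex hypersurface in $\R^{2n}$ with finitely many closed
characteristics has been conjectured to carry exactly $n$ of them, all
irrationally elliptic, as an irrational ellipsoid does. We prove a stronger
statement near Diophantine ellipsoids, in every dimension and without a
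non-degeneracy assumption. A hypersurface which is close to such an
ellipsoid and has its $n$ prime periods either carries infinitely many
closed characteristics or is a symplectic image of the ellipsoid. We also
prove that an ellipsoid is locally determined, up to symplectomorphism, by
its Ekeland-Hofer critical values if and only if it is Diophantine. The
main step is a superlinear estimate of the resonant part of a perturbation,
obtained from the dual action principle.}
\end{abstract}

\section{Introduction and main results}

Let $n\ge2$. We identify $\R^{2n}$ with $\C^n$ and write $J$ for
multiplication by $\sqrt{-1}$. Let $\H(2n)$ be the set of compact $C^\infty$
hypersurfaces of positive curvature which enclose the origin. For
$\Sg\in\H(2n)$, let $H_\Sg$ be the function which is positively homogeneous
of degree $2$ and equals $1$ on $\Sg$. A {\it closed characteristic} on
$\Sg$ is a solution $(\tau,y)$, with $\tau>0$, of
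\begin{equation}
\dot y=JH_\Sg'(y),\qquad y(\tau)=y(0)\in\Sg. \label{1.1}
\end{equation}
With this normalization the period $\tau$ is also the action. The solution
is {\it prime} if $\tau$ is its minimal period. We write $\T(\Sg)$ for the
set of images of closed characteristics, and $\per(\Sg)$ for the set of all
their periods, iterates included.

The basic examples are the ellipsoids
\begin{equation}
E(\om)=\{H_\om=1\},\qquad H_\om(z)=\pi\sum_{i=1}^n\om_i|z_i|^2,\qquad
\om\in(0,\infty)^n. \label{1.2}
\end{equation}
Here $\per(E(\om))=\{m/\om_i\mid m\in\N,\ 1\le i\le n\}$. If the ratios
$\om_i/\om_l$, $i\ne l$, are irrational, the only prime closed
characteristics are the $n$ coordinate circles. They are {\it irrationally
elliptic}: their transversal Floquet multipliers lie on the unit circle and
are not roots of unity.

The bound $\#\T(\Sg)\ge[n/2]+1$ is due to Y. Long and C. Zhu \cite{LZ}. The
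sharp bound $\#\T(\Sg)\ge n$ was proved for $n=3$ by W. Wang, X. Hu and
Y. Long \cite{WHL}, and for all $n$ by E. \c Cineli, V. Ginzburg and
B. G\"urel \cite{CGG1}. Conjectures 1.5 and 1.6 of \cite{WHL} describe the
case of finitely many orbits:
\begin{equation}
\#\T(\Sg)<\infty\ \Longrightarrow\ \#\T(\Sg)=n\ \mbox{ and all orbits are
irrationally elliptic.} \label{1.3}
\end{equation}
For $n=2$ this follows from \cite{HWZ} and \cite{WHL}, and in that case the
periods also determine the volume \cite{CHHL}. For $n\ge3$, the equality
$\#\T(\Sg)=n$ was obtained for non-degenerate hypersurfaces which are
centrally symmetric \cite{CGG1} or lie in $\R^6$ \cite{CGG2}. For
ellipticity in the non-degenerate case, see \cite{CGG1} and \cite{LO}.

Behind (\ref{1.3}) lies the question whether such a hypersurface is an
ellipsoid in other symplectic coordinates. The ergodic examples of A. Katok
\cite{Kat} show that it need not be. Section 1.3 of \cite{CGG1} raises the
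question for the enclosed open domains, and suggests that the answer may
depend on the arithmetic of the periods. The corresponding problem for
Diophantine pseudo-rotations of the disc goes back to M. Herman \cite{Her},
and is solved for maps close to the rotation \cite{FK}. We solve the local
problem for convex hypersurfaces in all dimensions.

Let $\F$ be the space of real $C^\infty$ functions on $\C^n\setminus\{0\}$
which are positively homogeneous of degree $2$. Let $|f|_s$ be the $C^s$
norm of $f$ on $\{1\le|z|\le2\}$. Let $\G$ be the group of time-one maps of
smooth time-dependent Hamiltonians $\chi(t,\cdot)\in\F$. We call $\Sg$
{\it conjugate to} $E(\om)$ if $H_\Sg=H_\om\circ\Phi$ for some $\Phi\in\G$.
Then $\Phi$ conjugates the two flows. Cutting off $\chi$ near the origin
gives a symplectomorphism of $\R^{2n}$ which maps the closed domain bounded
by $\Sg$ onto the solid ellipsoid.

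Let $V\subset\R^n$ be a subspace spanned by integer vectors, and let
$0<\ga<1$ and $\nu\ge1$. Denote by $\D(\ga,\nu,V)$ the compact set of all
$\om\in V\cap[\ga,1/\ga]^n$ such that
\begin{equation}
|m\cdot\om|\ge\ga|m|^{-\nu}\qquad\mbox{for all } m\in\Z^n\setminus V^\perp.
\label{1.4}
\end{equation}
We call $\om$ {\it Diophantine} if it belongs to one of these sets.
Equivalently, for some $\ga$ and $\nu$ the inequality in (\ref{1.4}) holds
whenever $m\cdot\om\ne0$. Thus exact resonances are allowed. Almost every
vector is Diophantine, with $V=\R^n$, and so is every positive vector with
algebraic entries.

\medskip
{\bf Theorem 1.1.} {\it There exist $r=r(n,\nu)\in\N$ and
$\dl_*=\dl_*(n,\ga,\nu,V)>0$ with the following property. Let
$\om\in\D(\ga,\nu,V)$ have irrational ratios $\om_i/\om_l$ for $i\ne l$.
Suppose that $\Sg\in\H(2n)$ satisfies $|H_\Sg-H_\om|_r\le\dl_*$ and carries
prime closed characteristics of periods $1/\om_1,\ldots,1/\om_n$. Then either
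$\#\T(\Sg)=\infty$, or $\Sg$ is conjugate to $E(\om)$.

In the second case $\Sg$ has exactly $n$ prime closed characteristics, all
of them are irrationally elliptic, and $\Sg$ encloses the volume
$(n!\,\om_1\cdots\om_n)^{-1}$.}
\medskip

The coordinate circles of $E(\om)$ persist under small perturbations, so the
assumption concerns only their periods. Since $\dl_*$ is uniform on
$\D(\ga,\nu,V)$, the theorem applies to every nearby $\Sg$ for which the
reciprocals of these periods form a vector of $\D(\ga,\nu,V)$. Nothing is
assumed about the other closed characteristics.

Our second result says that a Diophantine ellipsoid can be recognized from
its periods. Let $c_1(\Sg)\le c_2(\Sg)\le\cdots$ be the critical values of
I. Ekeland and H. Hofer \cite{EH}, recalled in Section 2. They belong to
$\per(\Sg)$.

\medskip
{\bf Theorem 1.2.} {\it There exist $r$ and $\dl_*$, depending on the same
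data as above, such that the following hold for all $\om\in\D(\ga,\nu,V)$ and
$\Sg\in\H(2n)$ with $|H_\Sg-H_\om|_r\le\dl_*$.

(i) If $c_j(\Sg)\in\per(E(\om))$ for all $j$, then $\Sg$ is conjugate to
$E(\om)$. This applies in particular if $\per(\Sg)\subset\per(E(\om))$, or if
$c_j(\Sg)=c_j(E(\om))$ for all $j$.

(ii) If $L>0$ and $c_j(\Sg)\in\per(E(\om))$ whenever $c_j(\Sg)\le L$, then
$|H_\Sg\circ\Phi-H_\om|_0\le1/L$ for some $\Phi\in\G$.}
\medskip

The Diophantine condition is necessary for both rigidity statements.

\medskip
{\bf Theorem 1.3.} {\it Suppose $\om\in(0,\infty)^n$ is not Diophantine. Then
every $C^\infty$ neighborhood of $E(\om)$ contains some $\Sg\in\H(2n)$ such
that $c_j(\Sg)=c_j(E(\om))$ for all $j$, while the closed domain bounded by
$\Sg$ is not symplectomorphic to the solid ellipsoid. If the ratios
$\om_i/\om_l$, $i\neq l$, are irrational, $\Sg$ can be chosen to have exactly
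$n$ prime closed characteristics, of periods $1/\om_1,\ldots,1/\om_n$.}
\medskip

{\bf Remark 1.4.} $1^\circ$ These results are local. They do not decide
(\ref{1.3}) far from ellipsoids or for non-Diophantine periods, and they do
not solve Herman's global problem. Theorem 1.3 makes no claim about open
domains.

$2^\circ$ The idea of removing the obstruction in a KAM scheme by a dynamical
hypothesis is due to H. R\"ussmann \cite{Rus} and M. Herman, cf. \cite{FK}.
Averaging near periodic Reeb flows, and rigidity near Zoll forms, are treated
in \cite{AB}. The equality $c_j=c_{j+n-1}$ characterizes periodic flows on
convex hypersurfaces \cite{GGM}, and small spectral gaps of irrational
ellipsoids are used for closing lemmas in \cite{CDPT}. The case of rational
$\om$ in Theorem 1.2 is therefore essentially known. Theorem 1.3 uses the
method of \cite{AK} in the form of \cite{FH}. The new ingredient here is the
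estimate (\ref{1.5}) below.

\medskip
The paper is organized in the following way.

$\langle1\rangle$ Section 2 sets up the dual action principle and states the
results which we quote.

$\langle2\rangle$ Section 3 estimates $n$ consecutive critical values near a
periodic ellipsoid. The error is explicit in terms of the period.

$\langle3\rangle$ Section 4 approximates $E(\om)$ by periodic ellipsoids and
proves (\ref{1.5}).

$\langle4\rangle$ Section 5 carries out the iteration and proves Theorem 1.2.
Section 6 proves Theorems 1.1 and 1.3.

\medskip
The idea of the proof is as follows. Write $H_\Sg=H_\om+f$, and let $[f]$ be
the average of $f$ over the orbit closures of $H_\om$. A change of
coordinates removes $f-[f]$ to first order, but it cannot remove $[f]$.
Choose a time $T$ at which the flow of $H_\om$ is within $\varepsilon$ of the
identity. Then $n$ consecutive values $c_j(\Sg)$ lie near $T$. Under the
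assumptions of Theorem 1.1 or 1.2 they lie within $O(\varepsilon)$ of $T$,
and this forces $|[f]|_0\le C(\varepsilon/T+T|f|_2^2)$. The Diophantine
condition lets us take $\varepsilon\approx T^{-1/\nu}$ at every scale $T$.
Balancing the two terms gives
\begin{equation}
|[f]|_0\le C|f|_2^{1+\kappa},\qquad \kappa=\frac1{2\nu+1}. \label{1.5}
\end{equation}
The assumptions are symplectically invariant, so (\ref{1.5}) is available
again after every change of coordinates. This makes the iteration converge.

Throughout, $\N=\{1,2,\ldots\}$, $S^1=\R/\Z$, and cohomology has coefficients
in $\Q$. For $\theta\in\R^n$ we set
$R_\theta z=(e^{2\pi\sqrt{-1}\theta_i}z_i)_{1\le i\le n}$, so the flow of
$H_\om$ is $R_{t\om}$. In Sections 2--5, $C$ and $c$ denote positive
constants which depend only on $n,\ga,\nu,V$ and on the orders of the norms
involved.

\section{A variational structure for closed characteristics}

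Let $\F_+=\{H_\Sg\mid\Sg\in\H(2n)\}$. These are the functions in $\F$ with
positive definite Hessian. For $H\in\F_+$, let $H^*$ be the Fenchel transform
of $H$. Let $X$ be the space of $L^2$ maps $u:S^1\to\C^n$ with mean zero,
written as $u=\sum_{m\ne0}u_me^{2\pi\sqrt{-1}mt}$. The circle acts on $X$ by
time translation and fixes only $0$. Define
\begin{equation}
\A(u)=\sum_{m\ne0}\frac{|u_m|^2}{4\pi m},\qquad
\Psi_H(u)=\int_0^1H^*(-Ju)\,dt. \label{2.1}
\end{equation}
Thus $\A(u)$ is the symplectic area of a primitive of $u$.

For an $S^1$-space $Y$, let $e\in H^2_{S^1}(Y)$ be the Euler class. The
Fadell-Rabinowitz index \cite{FR} is $\ind(Y)=\inf\{j\ge0\mid e^j=0\}$. If
there is an equivariant map $Y\to Y'$, then $\ind(Y)\le\ind(Y')$.

\medskip
{\bf Definition 2.1.} {\it For $H=H_\Sg\in\F_+$ and $j\in\N$, set
$$c_j(\Sg)=c_j(H)=\inf\bigl\{t\ \big|\ \ind\{u\in X\mid\A(u)=1,\
\Psi_H(u)<t\}\ge j\bigr\}.$$}

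The first three statements below are classical, see \cite{EH} and
\cite{GGM}. The equality in the fourth is the theorem of S. Matijevi\'c
\cite{Mat}.

\medskip
{\bf Proposition 2.2.} {\it (i) The sequence $c_j(\Sg)$ is non-decreasing and
lies in $\per(\Sg)$.

(ii) If $H,\tilde H\in\F_+$ and $H\le\lm\tilde H$, then
$c_j(\tilde H)\le\lm c_j(H)$.

(iii) $c_j(H_\om)$ is the $j$-th smallest of the numbers $m/\om_i$, counted
with multiplicity.

(iv) $c_j(\Sg)$ equals the $j$-th Gutt-Hutchings capacity \cite{GH} of the
domain bounded by $\Sg$. In particular, $c_j(H\circ\Phi)=c_j(H)$ if
$\Phi\in\G$ and $H,H\circ\Phi\in\F_+$.} \hb

\medskip
{\bf Lemma 2.3.} {\it Let $S$ be the unit sphere of a $d$-dimensional unitary
representation of $S^1$ without non-zero fixed vectors. Then $\ind(S)=d$, and
every invariant open subset $U\ne S$ has $\ind(U)\le d-1$.}

{\bf Proof.} The first statement is standard \cite{FR}. Since $U$ is a proper
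open subset of a sphere of dimension $2d-1$, we have $H^{2d-1}(U)=0$. The
Gysin sequence shows that multiplication by $e$ is injective on
$H^{2d-2}_{S^1}(U)$. As $e^d=0$, we get $e^{d-1}=0$ on $U$. \hb

\medskip
The next theorem is needed only for Theorem 1.1.

\medskip
{\bf Theorem 2.4.} (cf. \cite{CGG1}) {\it Suppose $\#\T(\Sg)<\infty$. Let
$(\tau,y)$ be a prime closed characteristic with no real transversal Floquet
multiplier. If none of its transversal multipliers is an $m$-th root of
unity, then $m\tau=c_j(\Sg)$ for some $j$.}

{\bf Proof.} The flow on $\Sg$ is dynamically convex \cite{HWZ}. A closed
orbit is called $\Q$-visible if its local $S^1$-equivariant symplectic
homology over $\Q$ is non-zero. Corollary D and Theorem E of \cite{CGG1}
state the following for a dynamically convex flow with finitely many prime
closed orbits. The homology of each $\Q$-visible orbit is $\Q$, concentrated
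in one degree, and this degree defines a bijection from the $\Q$-visible
orbits onto $\{n+1,n+3,\ldots\}$.

The $j$-th Gutt-Hutchings capacity is the period of a closed orbit whose
local homology is non-zero in degree $n-1+2j$, see \cite{GG}. Hence, by
Proposition 2.2 (iv), the period of every $\Q$-visible orbit is some
$c_j(\Sg)$. Finally, the $m$-th iterate of $y$ is non-degenerate, and it is a
good orbit because $y$ has no multiplier in $(-1,0)$. So it is $\Q$-visible.
\hb

\section{Critical values near a periodic ellipsoid}

In this section we fix $T\ge1$ and $k\in\N^n$ such that
\begin{equation}
\ga/2\le k_i/T\le2/\ga,\qquad 1\le i\le n. \label{3.1}
\end{equation}
Put $d=k_1+\cdots+k_n$ and $H_0=H_{k/T}$. The flow of $H_0$ is $T$-periodic.
For $h\in\F$, let
$$\bar h(z)=\int_0^1h(R_{tk}z)\,dt.$$
All constants in this section depend only on $n$ and $\ga$. Their
independence of $T$ is essential.

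\medskip
{\bf Proposition 3.1.} {\it There exist $\eta_0,K>0$ with the following
property. Let $h\in\F$ and $\eta=|h|_2$, and suppose $T\eta\le\eta_0$. Then
$H=H_0+h$ belongs to $\F_+$, and:

(i) $|c_j(H)-T|<\ga/4$ if and only if $d-n<j\le d$.

(ii) For every $z$ with $H_0(z)=1$,
\begin{align}
c_{d-n+1}(H)&\le T(1-\bar h(z))+KT^2\eta^2, \label{3.2}\\
c_d(H)&\ge T(1-\bar h(z))-KT^2\eta^2. \label{3.3}
\end{align}}

{\bf Proof.} Since $\eta\le\eta_0$, we have $H\in\F_+$ for small $\eta_0$. By
Proposition 2.2 (iii) and (\ref{3.1}), $c_j(H_0)=T$ for $d-n<j\le d$, and
$|c_j(H_0)-T|\ge\ga/2$ for all other $j$. Moreover
$(1-C\eta)H_0\le H\le(1+C\eta)H_0$. So (i) follows from Proposition 2.2 (ii)
when $\eta_0$ is small. We prove (ii) in three steps.

{\bf Step 1.} {\it The Fenchel transform.} Write $H_0(x)=\frac12Sx\cdot x$
and $F=H^*-H_0^*$. Given $p\in\C^n$, let $x_0=S^{-1}p$ and $x=(H^*)'(p)$.
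Then $Sx+h'(x)=p$, so $|x-x_0|\le C\eta|p|$. Also
$$F'(p)=x-x_0,\qquad F(p)=-H_0(x-x_0)-h(x).$$
Therefore
\begin{equation}
|F'(p)|\le C\eta|p|,\qquad |F(p)+h(S^{-1}p)|\le C\eta^2|p|^2. \label{3.4}
\end{equation}
Let $\|u\|^2=\Psi_{H_0}(u)$ and $P(u)=\int_0^1F(-Ju)\,dt$, so that
$\Psi_H(u)=\|u\|^2+P(u)$. By (\ref{3.1}), the norm $\|\cdot\|$ is uniformly
equivalent to the $L^2$ norm. Hence
\begin{equation}
|P(w+v)-P(w)|\le C\eta\|v\|(\|w\|+\|v\|),\qquad w,v\in X. \label{3.5}
\end{equation}

{\bf Step 2.} {\it A splitting of $X$.} Let $u_{m,i}$ be the $i$-th component
of $u_m$, and put $g_{m,i}=T|u_{m,i}|^2/(4\pi k_i)$. Then
$\|u\|^2=\sum g_{m,i}$ and
$$B(u):=\|u\|^2-T\A(u)=\sum_{m,i}\Bigl(1-\frac{k_i}{m}\Bigr)g_{m,i}.$$
Split $X=X_-\oplus X_0\oplus X_+$, where $X_-$ consists of the modes with
$1\le m<k_i$, $X_0$ of those with $m=k_i$, and $X_+$ of all the others. The
splitting is invariant, and orthogonal for both $\|\cdot\|^2$ and $B$. The
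complex dimensions of $X_-$ and $X_0$ are $d-n$ and $n$. By (\ref{3.1}),
\begin{equation}
B|_{X_0}=0,\qquad \pm B(v)\ge\frac{\ga}{4T}\|v\|^2\quad\mbox{for }v\in X_\pm.
\label{3.6}
\end{equation}

Let $x^0(t)=R_{tk}z$ and $u^0=\dot x^0\in X_0$. Then $-Ju^0=TSx^0$ and
$\|u^0\|^2=T^2$. Let $\Gamma\subset X_0$ be the closed cone of all
non-negative multiples of time translates of $u^0$. Put $\sigma=\bar h(z)$,
so that $|\sigma|\le C\eta$. The functional $P$ is invariant and positively
homogeneous of degree $2$. So (\ref{3.4}) gives
\begin{equation}
\bigl|P(w)+\sigma\|w\|^2\bigr|\le C\eta^2\|w\|^2,\qquad w\in\Gamma.
\label{3.7}
\end{equation}

Define $\lm_\pm=1-\sigma\mp KT\eta^2$. For $u=w+v$ with $w\in\Gamma$ and
$v\in X_\pm$, we have
$$\Psi_H(u)-\lm_\pm T\A(u)=(\sigma\pm KT\eta^2)\|u\|^2+\lm_\pm B(v)+P(u).$$
We shall choose $\eta_0$ after $K$, so that $\lm_\pm\ge1/2$. Then
(\ref{3.5})--(\ref{3.7}) yield
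\begin{align*}
\pm\bigl(\Psi_H(u)-\lm_\pm T\A(u)\bigr)
&\ge(KT-C)\eta^2\|w\|^2+\Bigl(\frac{\ga}{8T}-C\eta\Bigr)\|v\|^2
-C\eta\|v\|\|w\|\\
&\ge(K-C')T\eta^2\|w\|^2+\Bigl(\frac{\ga}{16T}-C\eta\Bigr)\|v\|^2,
\end{align*}
where $C$ and $C'$ do not depend on $K$. Take $K=C'$ and then $\eta_0$ small.
We obtain
\begin{equation}
\Psi_H\le\lm_-T\A\ \mbox{ on }\Gamma+X_-,\qquad
\Psi_H\ge\lm_+T\A\ \mbox{ on }\Gamma+X_+. \label{3.8}
\end{equation}

{\bf Step 3.} {\it The index estimates.} Let $g$ be the order of the isotropy
group of $u^0$. Then $\Gamma$ is equivariantly homeomorphic to $\C$ with the
action of weight $g$. By (\ref{3.6}), $\A>0$ on $(\Gamma+X_-)\setminus\{0\}$.
So the unit sphere of $\C\oplus X_-$ maps equivariantly into
$(\Gamma+X_-)\cap\{\A=1\}$, and this set has index at least $d-n+1$. The
first part of (\ref{3.8}) gives $c_{d-n+1}(H)\le\lm_-T$, which is
(\ref{3.2}).

By the second part of (\ref{3.8}), the set $Y=\{\A=1,\ \Psi_H<\lm_+T\}$ does
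not meet $\Gamma+X_+$. Projection along $X_+$ thus maps $Y$ equivariantly
into $(X_-\oplus X_0)\setminus\Gamma$. After normalization, the image lies in
a proper invariant open subset of the unit sphere of $X_-\oplus X_0$. Lemma
2.3 gives $\ind(Y)\le d-1$. Hence $c_d(H)\ge\lm_+T$, which is (\ref{3.3}).
\hb

\section{An estimate of the resonant part}

From now on we fix $\om\in\D(\ga,\nu,V)$. Let $\Lambda=\Z^n\cap V$. The
average of $f\in\F$ over the torus $V/\Lambda$, with respect to the Haar
probability measure, is
$$[f](z)=\int_{V/\Lambda}f(R_\theta z)\,d\theta.$$
Let $g_i\in\N$ generate the group of $i$-th coordinates of vectors of
$\Lambda$. This group is non-zero because $\om_i>0$. Put
$$M=n^3,\qquad \ell_*=M^n\max_ig_i.$$
We call $\Nn\subset\N$ {\it admissible} if it has at most $n(n-1)$ elements,
each at least $\ell_*$. The empty set is admissible.

The next lemma provides return times at every scale. Its congruence condition
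will allow us to avoid degenerate iterates. Bases of periodic approximations
of this kind appear in \cite{BF}.

\medskip
{\bf Lemma 4.1.} {\it For every $Q\ge1$ and every admissible set $\Nn$, there
exist $T\in[Q,CQ]$ and $k\in\Lambda$ such that
\begin{equation}
|T\om-k|\le CQ^{-1/\nu}, \label{4.1}
\end{equation}
and no $k_i$ is divisible by an element of $\Nn$. The constant $C$ does not
depend on $Q$ or $\Nn$.}

{\bf Proof.} Let $p=\dim V$. The dual lattice $\Lambda^*\subset V$ is the
orthogonal projection of $\Z^n$. By lifting a basis, we see that each
$\xi\in\Lambda^*$ is the projection of some $m\in\Z^n$ with $|m|\le C|\xi|$.
So (\ref{1.4}) gives $|\xi\cdot\om|\ge c|\xi|^{-\nu}$ for $\xi\ne0$. Consider
the symmetric convex body
$$W=\{t\om+v\mid |t|\le Q,\ v\in V,\ |v|\le Q^{-1/\nu}\}\subset V.$$
The gauge function of its polar body is $Q|\xi\cdot\om|+Q^{-1/\nu}|\xi|$.
Distinguishing the cases $|\xi|\ge Q^{1/\nu}$ and $|\xi|<Q^{1/\nu}$, we find
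that this is at least $c$ on $\Lambda^*\setminus\{0\}$.

By Mahler's transference theorem, the last successive minimum of $W$ with
respect to $\Lambda$ is at most $p!/c$. Consequently $\Lambda$ has a basis
$b_1,\ldots,b_p$ contained in $C_1W$, with $C_1=p\cdot p!/c$. Both facts are
in \cite{Cas}, Chapters V and VIII.

Put $C_2=pMC_1+1$ and write $C_2Q\om=\sum_sx_sb_s$. Consider the $M^p$
vectors
$$k=\sum_{s=1}^p(\lfloor x_s\rfloor+m_s)b_s,\qquad 0\le m_s<M,\quad m_s\in\Z.$$
They lie in $C_2Q\om+pMC_1W$. So each satisfies (\ref{4.1}) for some
$T\in[Q,2C_2Q]$.

Fix $i$ and $\ell\in\Nn$. The $i$-th coordinates of $b_1,\ldots,b_p$ generate
a subgroup of $\Z/\ell\Z$ of order at least $\ell/g_i\ge M^n$. Hence one of
them, say that of $b_s$, has order at least $M$. When the other coefficients
are fixed, at most one value of $m_s$ makes $k_i$ divisible by $\ell$. Thus
the pair $(i,\ell)$ excludes a proportion at most $1/M$ of our vectors. There
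are fewer than $M$ such pairs, so some vector remains. \hb

\medskip
{\bf Definition 4.2.} {\it Let $H\in\F_+$ and $0<L\le\infty$. We consider the
following two conditions.

$(A_L)$ Every $c_j(H)\le L$ belongs to $\per(E(\om))$.

$(B)$ The ratios $\om_i/\om_l$, $i\ne l$, are irrational, and there is an
admissible set $\Nn$ with the following property. For each $i$, and each
$m\in\N$ divisible by no element of $\Nn$, the number $m/\om_i$ is one of the
$c_j(H)$.}
\medskip

Both conditions depend only on the sequence $c_j(H)$.

\medskip
{\bf Proposition 4.3.} {\it Let $\kappa=1/(2\nu+1)$. There exists $\dl_0>0$,
depending only on $n,\ga,\nu,V$, with the following property. Suppose
$|f|_2\le\dl$ with $0<\dl\le\dl_0$. Then $H=H_\om+f\in\F_+$. If $H$ satisfies
$(B)$, or satisfies $(A_L)$ with $L\ge1/\dl$, then}
\begin{equation}
|[f]|_0\le C\dl^{1+\kappa}. \label{4.2}
\end{equation}

{\bf Proof.} Let $Q=\dl^{\kappa-1}$. Then
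\begin{equation}
Q\dl=\dl^\kappa,\qquad Q^{-1-1/\nu}=Q\dl^2=\dl^{1+\kappa}. \label{4.3}
\end{equation}
Take $T$ and $k$ from Lemma 4.1, with $\Nn=\emptyset$ in the case $(A_L)$.
Put $\varepsilon=CQ^{-1/\nu}$, where $C$ is the constant in (\ref{4.1}). For
small $\dl_0$ we have $k\in\N^n$, (\ref{3.1}) holds, and
\begin{equation}
|k_i/\om_i-T|\le\varepsilon/\ga<\ga/4,\qquad 1\le i\le n. \label{4.4}
\end{equation}
Write $H=H_{k/T}+h$. By (\ref{4.1}) and (\ref{4.3}),
\begin{equation}
|h-f|_2=|H_\om-H_{k/T}|_2\le C\varepsilon/T\le C\dl^{1+\kappa}. \label{4.5}
\end{equation}
Thus $\eta=|h|_2\le C\dl$ and $T\eta\le C\dl^\kappa$. So Proposition 3.1
applies when $\dl_0$ is small. We claim that
\begin{equation}
|c_j(H)-T|\le\varepsilon/\ga,\qquad d-n<j\le d. \label{4.6}
\end{equation}

{\bf Case 1.} {\it $(A_L)$ holds.} By Proposition 3.1 (i), these $n$ values
lie within $\ga/4$ of $T$. They are at most $C\dl^{\kappa-1}\le1/\dl\le L$, so
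they belong to $\per(E(\om))$. Since $1/\om_i\ge\ga$, (\ref{4.4}) shows that
the only points of $\per(E(\om))$ within $\ga/4$ of $T$ are the numbers
$k_i/\om_i$. This proves (\ref{4.6}).

{\bf Case 2.} {\it $(B)$ holds.} The $n$ numbers $k_i/\om_i$ are distinct, and
each is one of the $c_j(H)$. By (\ref{4.4}) and Proposition 3.1 (i), they are
exactly $c_{d-n+1}(H),\ldots,c_d(H)$. Again (\ref{4.6}) follows.

Now combine (\ref{4.6}) with (\ref{3.2}) and (\ref{3.3}). On $\{H_{k/T}=1\}$
we get
$$|\bar h|\le\frac{\varepsilon}{\ga T}+KT\eta^2\le C\dl^{1+\kappa}.$$
By homogeneity and (\ref{4.5}), $|\bar f|_0\le C\dl^{1+\kappa}$. Since
$k\in\Lambda$, the circle $\{tk\}$ is a subgroup of $V/\Lambda$. Hence
$[f]=[\bar f]$, and (\ref{4.2}) follows. \hb

\section{Proof of Theorem 1.2}

We use the standard estimates for $C^s$ norms on a compact manifold
\cite{Ham}, applied on the unit sphere and extended by homogeneity. They are
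of three kinds. First,
\begin{equation}
|f|_l\le C|f|_0^{1-l/s}|f|_s^{l/s},\qquad 0\le l\le s,\quad s\ge1.
\label{5.1}
\end{equation}
Second, there are smoothing operators $S_N:\F\to\F$, $N\ge1$, with
\begin{equation}
|S_Nf|_{s+l}\le CN^l|f|_s,\qquad |f-S_Nf|_0\le CN^{-s}|f|_s,\qquad s,l\ge0.
\label{5.2}
\end{equation}
Third, let $\psi^t$ be the flow of $\chi\in\F$, where $|\chi|_2\le1$. For
$|t|\le1$ and $s\ge1$,
\begin{equation}
|f\circ\psi^t-f|_0\le C|f|_1|\chi|_1,\qquad
|f\circ\psi^t|_s\le C(|f|_s+|f|_1|\chi|_{s+1}). \label{5.3}
\end{equation}
The same estimates hold under any fixed bound on $|\chi|_2$, with constants
depending on that bound.

Let $\partial_\om$ denote differentiation along the flow $R_{t\om}$. For
$\chi\in\F$ with flow $\psi^t$, we have
$\frac d{dt}H_\om\circ\psi^t=-(\partial_\om\chi)\circ\psi^t$. Hence
\begin{equation}
H_\om\circ\psi^1=H_\om-\int_0^1(\partial_\om\chi)\circ\psi^t\,dt. \label{5.4}
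\end{equation}
Put $b=\lceil\nu\rceil+n+2$.

\medskip
{\bf Lemma 5.1.} {\it For every $g\in\F$ there exists $\chi\in\F$ such that
$\partial_\om\chi=g-[g]$ and $|\chi|_s\le C|g|_{s+b-1}$ for all $s\ge0$.}

{\bf Proof.} For $m\in\Z^n$, let
$$g_m(z)=\int_{\R^n/\Z^n}g(R_\theta z)e^{-2\pi\sqrt{-1}\,m\cdot\theta}\,
d\theta.$$
Integration by parts gives $|g_m|_s\le C|m|^{-l}|g|_{s+l}$ for $m\ne0$. We
have
$$g=\sum_mg_m,\qquad [g]=\sum_{m\in V^\perp}g_m,\qquad
\partial_\om g_m=2\pi\sqrt{-1}\,(m\cdot\om)g_m.$$
Define $\chi=\sum_{m\notin V^\perp}g_m/(2\pi\sqrt{-1}\,m\cdot\om)$. This
function is real, and the estimate follows from (\ref{1.4}) with $l=b-1$. \hb

\medskip
{\bf Lemma 5.2.} {\it There exists $\dl_1>0$, depending only on
$n,\ga,\nu,V$, with the following property. Let $N\ge1$, $|f|_2\le\dl$ and
$0<N^b\dl\le\dl_1$. Suppose $H=H_\om+f$ satisfies $(B)$, or $(A_L)$ with
$L\ge1/\dl$. Then there exists $\chi\in\F$, with time-one map $\psi$, such
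that $f^+=H\circ\psi-H_\om$ satisfies, for all $s\ge2$,
\begin{align}
|f^+|_0&\le C\bigl(\dl^{1+\kappa}+N^b\dl^2+N^{-s}|f|_s\bigr), \label{5.5}\\
1+|f^+|_s&\le CN^b(1+|f|_s), \label{5.6}\\
|\chi|_s&\le C|f|_{s+b}. \label{5.7}
\end{align}}

{\bf Proof.} Take $\dl_1\le\dl_0$. Apply Lemma 5.1 to $g=S_Nf$. By
(\ref{5.2}) we get (\ref{5.7}) and
\begin{equation}
|\chi|_{s+1}\le CN^b|f|_s,\qquad s\ge0. \label{5.8}
\end{equation}
In particular $|\chi|_2\le CN^b\dl\le1$ when $\dl_1$ is small. Applying
(\ref{5.3}) to $H$ and using (\ref{5.8}), we obtain (\ref{5.6}).

Put $\tilde g=g-[g]$. By (\ref{5.4}),
$$f^+=[g]+(f-g)+(f\circ\psi-f)-\int_0^1(\tilde g\circ\psi^t-\tilde g)\,dt.$$
By (\ref{5.2}), (\ref{5.3}) and (\ref{5.8}), the last two terms have $C^0$
norm at most $C|f|_1|\chi|_1\le CN^b\dl^2$. Also
$|[g]|_0\le|[f]|_0+|f-g|_0$. So (\ref{5.5}) follows from Proposition 4.3 and
(\ref{5.2}). \hb

\medskip
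{\bf Theorem 5.3.} {\it There exist $r=r(n,\nu)$ and
$\dl_*=\dl_*(n,\ga,\nu,V)>0$ such that the following hold for every $H\in\F$
with $|H-H_\om|_r\le\dl_*$.

(i) If $H$ satisfies $(A_\infty)$ or $(B)$, then $H=H_\om\circ\Phi$ for some
$\Phi\in\G$.

(ii) If $H$ satisfies $(A_L)$ with $L<\infty$, then
$|H\circ\Phi-H_\om|_0\le1/L$ for some $\Phi\in\G$.}

{\bf Proof.} Set
$$a=\lceil4b/\kappa\rceil,\qquad r=4a,\qquad \vartheta=\kappa/2,\qquad
N_{j+1}=N_j^{1+\vartheta},\qquad \dl_*=N_0^{-a}.$$
Here $N_0\ge2$ is large and depends only on $n,\ga,\nu,V$. Since
$\kappa\le1/3$ and $b\ge5$, we have $\vartheta a\ge2b$ and $a\ge12b$.

{\bf Step 1.} {\it The induction.} Let $f_0=H-H_\om$. We construct
$\chi_j\in\F$, with time-one maps $\psi_j$, such that the functions $f_j$
defined by $H_\om+f_{j+1}=(H_\om+f_j)\circ\psi_j$ satisfy
\begin{equation}
|f_j|_0\le N_j^{-a},\qquad 1+|f_j|_r\le N_j^a. \label{5.9}
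\end{equation}
This holds for $j=0$. Suppose it holds for $j$. By (\ref{5.1}),
$$|f_j|_2\le CN_j^{-a+4a/r}=CN_j^{1-a}\le N_j^{2-a}.$$
So $H_\om+f_j\in\F_+$. By Proposition 2.2 (iv), it has the same critical
values $c_1,c_2,\ldots$ as $H$, and therefore satisfies the same condition of
Definition 4.2.

Apply Lemma 5.2 with $N=N_j$ and $\dl=N_j^{2-a}$. We have
$N^b\dl=N_j^{b+2-a}\le\dl_1$ for large $N_0$. In the case (ii) the lemma
applies provided $N_j^a\le L$. With $s=r$ it gives
$$|f_{j+1}|_0\le C\bigl(N_j^{-(1+\kappa)(a-2)}+N_j^{b+4-2a}+N_j^{-3a}\bigr),
\qquad 1+|f_{j+1}|_r\le CN_j^{a+b}.$$
Each of the numbers $(1+\kappa)(a-2)$, $2a-b-4$ and $3a$ is at least
$(1+\vartheta)a+1$. Also $a+b\le(1+\vartheta)a-1$. Hence (\ref{5.9}) holds
for $j+1$ when $N_0$ is large.

In the case (ii), stop at the first $j$ with $N_j^a>L$. Then $|f_j|_0<1/L$,
and $\Phi=\psi_0\circ\cdots\circ\psi_{j-1}$ is the required map. In the case
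(i), the induction continues for all $j$.

{\bf Step 2.} {\it Convergence in $C^\infty$.} Fix $s\ge2$ and put
$D_j=(1+|f_j|_s)N_j^{-a}$. By (\ref{5.6}),
$$D_{j+1}\le CN_j^{b-\vartheta a}D_j\le CN_j^{-b}D_j.$$
The factor $CN_j^{-b}$ tends to $0$, so the sequence $D_j$ is bounded. Now
take $s=4l$ in (\ref{5.1}) and use (\ref{5.9}). For every $l$ we obtain
$|f_j|_l=O(N_j^{-a/2})$ as $j\to\infty$. By (\ref{5.7}), also
\begin{equation}
|\chi_j|_l=O(N_j^{-a/2})\qquad\mbox{for every } l. \label{5.10}
\end{equation}

{\bf Step 3.} {\it The conjugacy.} Choose $\rho\in C_c^\infty(0,1)$ with
integral $1$, and let $t_j=1-2^{-j}$. Define
$$\chi(t,\cdot)=-2^{j+1}\rho\bigl(2^{j+1}(t-t_j)\bigr)\chi_j\quad
\mbox{for } t_j\le t\le t_{j+1},\qquad \chi(1,\cdot)=0.$$
The sequence $N_j$ grows faster than every exponential. So (\ref{5.10}) shows
that $\chi$ is smooth on $[0,1]\times(\C^n\setminus\{0\})$. Its flow at time
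$t_j$ is $\Phi_j=\psi_{j-1}^{-1}\circ\cdots\circ\psi_0^{-1}$, and
$H=(H_\om+f_j)\circ\Phi_j$. Letting $j\to\infty$ gives $H=H_\om\circ\Phi$,
where $\Phi\in\G$ is the time-one map of $\chi$. \hb

\medskip
{\bf Proof of Theorem 1.2.} Apply Theorem 5.3 to $H=H_\Sg$, using
$(A_\infty)$ for (i) and $(A_L)$ for (ii). The two special cases in (i)
follow from Proposition 2.2 (i). \hb

\section{Proofs of Theorems 1.1 and 1.3}

{\bf Proof of Theorem 1.1.} Let $y_i$ be a prime closed characteristic on
$\Sg$ of period $1/\om_i$. We first show that, for $\dl_*$ small enough, no
transversal multiplier of $y_i$ is real or is a root of unity of order less
than $\ell_*$.

Otherwise there is a sequence of counterexamples, with a fixed $i$, for which
$|H_\Sg-H_\om|_r\to0$. Since $\D(\ga,\nu,V)$ is compact, we may assume that
their frequency vectors converge to some $\om^*\in\D(\ga,\nu,V)$. By
(\ref{1.4}), all elements of this set satisfy the same integer relations. So
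$\om^*$ also has irrational ratios. A subsequence of the orbits $y_i$
converges to a closed characteristic of period $1/\om_i^*$ on $E(\om^*)$,
which must be the $i$-th coordinate circle traversed once. The Hamiltonians
converge in $C^2$. Hence the transversal multipliers converge to the numbers
$\exp(\pm2\pi\sqrt{-1}\,\om_l^*/\om_i^*)$, $l\ne i$. These are neither real
nor roots of unity, a contradiction.

Now suppose $\#\T(\Sg)<\infty$. Let $\Nn$ be the set of orders of the roots
of unity which occur as transversal multipliers of $y_1,\ldots,y_n$. Complex
conjugate multipliers have the same order, so $\Nn$ has at most $n(n-1)$
elements. Thus $\Nn$ is admissible. If $m$ is divisible by no element of
$\Nn$, Theorem 2.4 shows that $m/\om_i$ is one of the $c_j(\Sg)$. So $H_\Sg$
satisfies $(B)$, and $\Sg$ is conjugate to $E(\om)$ by Theorem 5.3 (i).

The remaining assertions hold for $E(\om)$ and are invariant under
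conjugacy. \hb

\medskip
For $H\in\F$, let $\phi_H^t$ be its flow, and put
$$G(H)=\sup\{\|D\phi_H^t(z)\|\mid t\in\R,\ z\ne0\}.$$

{\bf Lemma 6.1.} {\it Suppose $\om$ is not Diophantine. For every $L>0$ there
is a sequence $\psi_l\in\G$ such that $H_\om\circ\psi_l\to H_\om$ in
$C^\infty$ and $G(H_\om\circ\psi_l)>L$ for all large $l$.}

{\bf Proof.} There are vectors $m=m_l\in\Z^n$ with $|m|\to\infty$ and
$0<|m\cdot\om|\le|m|^{-l}$. Use the coordinates
$z_i=\sqrt{I_i/\pi}\,e^{2\pi\sqrt{-1}\theta_i}$, in which Hamilton's equations
are $\dot\theta=\partial_I\chi$ and $\dot I=-\partial_\theta\chi$. Let
$\beta(I)$ be smooth and positively homogeneous of degree $1$, vanish near
the boundary of the positive orthant, and satisfy $\beta(I^0)=1$ at
$I^0=(1,\ldots,1)$. For a fixed large $\lm$, set
$$\chi=\lm|m|^{-2}\beta(I)\cos(2\pi m\cdot\theta)\in\F.$$
Let $\psi^t$ be the flow of $\chi$, and let $\psi_l=\psi^1$. In the estimates
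below, $O(\cdot)$ may depend on $\lm$ but not on $l$.

We have $|\chi|_s=O(|m|^{s-2})$, so $|\chi|_2$ is bounded independently of
$l$. Also $|\partial_\om\chi|_s=O(|m\cdot\om|\,|m|^{s-2})$. By (\ref{5.3})
and (\ref{5.4}),
$$|H_\om\circ\psi_l-H_\om|_s=O(|m\cdot\om|\,|m|^s)\to0\qquad
\mbox{for every } s.$$

The flow of $H_\om\circ\psi_l$ is $\psi^{-1}R_{t\om}\psi^1$. Take
$t=1/(2m\cdot\om)$. Then $\chi\circ R_{t\om}=-\chi$, and therefore
$$\psi^{-1}R_{t\om}\psi^1=R_{t\om}\psi^2.$$
Since $R_{t\om}$ is unitary, it remains to bound $D\psi^2$ from below.

Consider the orbit of $\chi$ starting at $(\theta,I)=(0,I^0)$. On the time
interval $[0,2]$ it satisfies $\theta=O(|m|^{-2})$ and $I=I^0+O(|m|^{-1})$.
Put $\hat m=m/|m|$. Up to a matrix of size $O(|m|^{-1})$, the linearized
equation along this orbit, for a variation $(\xi,\zeta)$ of $(\theta,I)$, is
$$\dot\xi=0,\qquad \dot\zeta=4\pi^2\lm(\hat m\cdot\xi)\hat m.$$
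So the block $\partial I/\partial\theta$ of $D\psi^2$ at $(0,I^0)$ equals
$8\pi^2\lm\,\hat m\hat m^T+O(|m|^{-1})$. The coordinates $(\theta,I)$ are
regular near this point. Hence $G(H_\om\circ\psi_l)\ge c\lm$ for large $l$,
with $c>0$ independent of $\lm$. Choose $\lm>L/c$. \hb

\medskip
{\bf Proof of Theorem 1.3.} Let ${\cal U}\subset\F_+$ be an open $C^\infty$
neighborhood of $H_\om$, and let ${\cal O}=\{H_\om\circ\Phi\mid\Phi\in\G\}$.
The set ${\cal X}=\overline{\cal O}\cap{\cal U}$ is a Baire space, in which
${\cal O}\cap{\cal U}$ is dense. By Proposition 2.2 (ii) and (iv), every
$H\in{\cal X}$ has $c_j(H)=c_j(H_\om)$ for all $j$.

For each $L$, the set $\{H\in{\cal X}\mid G(H)>L\}$ is open. It is also
dense. Indeed, for fixed $\Phi\in\G$ the ratio $G(H\circ\Phi)/G(H)$ is bounded
below by a positive constant, so we can approximate $H_\om\circ\Phi$ by the
functions $H_\om\circ\psi_l\circ\Phi$ given by Lemma 6.1. Thus $G(H)=\infty$
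on a residual subset of ${\cal X}$.

Let $H=H_\Sg$ lie in this subset. Since $D\phi_H^t(z)z=\phi_H^t(z)$, the
derivative of the flow is already unbounded on $T\Sg$. So the flow on $\Sg$
is not smoothly conjugate to the flow on $E(\om)$.

Suppose that the two closed domains were symplectomorphic. Let $\alpha_0$ be
the standard contact form on $\Sg$, and let $\alpha_1$ be the pull-back of
the one on $E(\om)$. Then $\alpha_1-\alpha_0=du$ for some function $u$, and
both forms are positive on the same oriented characteristics. So the forms
$\alpha_s=\alpha_0+s\,du$ are contact forms for $0\le s\le1$. Let $Y_s$ be
their Reeb fields. The time-one map of $-uY_s$ pulls $\alpha_1$ back to
$\alpha_0$. It therefore gives a smooth conjugacy of the two flows, a
contradiction.

Finally, suppose the ratios $\om_i/\om_l$ are irrational. Fix
$L>\max_i1/\om_i$ with $L\notin\per(E(\om))$. For $H\in{\cal O}\cap{\cal U}$,
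the closed characteristics of period at most $L$ are iterates of $n$ prime
ones, and all are non-degenerate. Hence, on a neighborhood of $H$ in
${\cal X}$, the only prime closed characteristics of period at most $L$ are
the continuations of these $n$ orbits. Their periods vary continuously, and
equal $1/\om_i$ on the dense subset ${\cal O}\cap{\cal U}$. So they equal
$1/\om_i$ throughout that neighborhood. This gives an open dense subset of
${\cal X}$ for each such $L$. Intersecting these sets along a sequence
$L\to\infty$ with the residual set above completes the proof. \hb

\end{document}
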